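\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Rec}{\operatorname{Rec}}

\title[The radical of semicrossed products]{The Jacobson radical of semicrossed products of C*-algebras by cancellative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Jacobson radical of the semicrossed product of a separable C*-algebra by an automorphism. It consists of the elements whose constant term is zero and whose other Fourier coefficients belong to every recurrent primitive ideal. This settles the noncommutative form of a problem of Arveson and Josephson. The method applies to any countable cancellative monoid acting by endomorphisms which preserve irreducibility of representations, and in particular to the unital actions of its universal inverse semigroup. For all such systems the reduced semicrossed product is semisimple if and only if it is semiprime, if and only if there are no wandering open sets of primitive ideals. For a general unital endomorphism semiprimeness does not imply semisimplicity.
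\end{abstract}

\maketitle

\section{Introduction}

A semicrossed product, unlike a C*-crossed product, may have a non-zero Jacobson radical, and one would like to read this radical from the dynamics. The problem was raised by W.~Arveson and K.~Josephson \cite{AJ} in 1969. Partial answers were given by P.~Muhly \cite{Muhly}, by J.~Peters \cite{Peters}, and in \cite{MMS}. The closest result to ours is that of A.~Donsig, A.~Katavolos and A.~Manoussos \cite{DKM}, who solved the problem for actions of $\mathbb{Z}_+^d$ on \emph{commutative} C*-algebras. They showed that an element is in the radical exactly when its Fourier coefficients vanish at the appropriate recurrent points. Semisimplicity was later characterized for actions of free monoids on commutative C*-algebras in \cite{DK}, and proved for the regular algebra of the Heisenberg semigroup in \cite{AKT}.

As far as we know, no description of the radical has been found for noncommutative coefficients, even for one automorphism, nor for general semigroups. There are two obstacles. The commutative proof estimates a sum of non-negative functions from below by one summand, whereas noncommuting summands may cancel. And a general cancellative semigroup has no dual group which would force the radical to be spanned by monomials. It need not even embed in a group.

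M.~Aukhadiev \cite{Au} proposed that the missing group should be replaced by the universal inverse semigroup $S^*$, in which the elements of $S$ are isometries, and that an action of $S$ should be studied through the action of $S^*$. The adjoints in $S^*$ turn an action with ideal images into a dynamical system on the primitive ideal space, to which our results apply. In our proof, we adjoin the unitaries of the coefficient algebra to $S$ and obtain a larger left cancellative monoid. Conjugations by its isometries, averaged suitably, take over the role which the centre-valued trace plays for a group. They show that the cancellations mentioned above can be avoided.

Section \ref{s:def} introduces the systems $(A,S,\beta)$ which we call pure. They include all actions by automorphisms, all actions on commutative algebras, and all injective actions with ideal images. In Section \ref{s:rec} we define $s$-recurrent primitive ideals for $s\in S$, and produce from them measure preserving families of pure states. Section \ref{s:ineq} contains the averaging argument and a lemma on radicals of Banach algebras.

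The main result is Theorem \ref{main} in Section \ref{s:rad}. Let $I_s$ be the intersection of the $s$-recurrent primitive ideals. Then the radical contains every monomial $v_sa$ with $a\in I_s$, and the $s$-th Fourier coefficient of every element of the radical lies in $I_s$. In Section \ref{s:cor} we deduce a criterion of semisimplicity for every countable cancellative monoid. We also deduce an exact formula for the radical when $S$ embeds in an amenable group, which covers $\mathbb{Z}_+^d$. In Section \ref{s:ex} we show that purity cannot be dropped.

\begin{pgr}
Throughout, $S$ is a countable monoid which is left and right cancellative, and $A$ is a separable C*-algebra. Non-degenerate homomorphisms and states are extended to the multiplier algebra $M(A)$ without change of notation. The radical $\Rad\cA$ of a Banach algebra $\cA$ is the closed ideal of all $f$ such that $fb$ is quasinilpotent for every $b\in\cA$. The algebra is \emph{semiprime} if $f\cA f=0$ implies $f=0$. Since primitive quotients are prime, $f\cA f\subset\Rad\cA$ implies $f\in\Rad\cA$.
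\end{pgr}

\begin{pgr}\label{facts}
Let $P(A)$ be the set of pure states with the weak* topology. For $\phi\in P(A)$ let $(\pi_\phi,H_\phi,\xi_\phi)$ be the GNS triple, and put $\kappa(\phi)=\ker\pi_\phi$. We use the following standard facts, see \cite[\S\S 2.8, 2.9, 3.4]{Dix} and \cite[\S 4.3]{Ped}.
\begin{enumerate}
\item $P(A)$ is a Polish space, and $\kappa\colon P(A)\to\Prim A$ is continuous, open and surjective.
\item If $\pi$ is irreducible and $\ker\pi=\kappa(\phi)$, then $\phi$ is a weak* limit of vector states of $\pi$.
\item If $\pi$ is irreducible and $\xi,\eta$ are unit vectors, then $\pi(u)\xi=\eta$ for some unitary $u\in M(A)$.
\item A closed right ideal $K$ of $A$ contains $a$ as soon as $\phi(aa^*)=0$ for all $\phi\in P(A)$ vanishing on $\{kk^*\colon k\in K\}$.
\item The support $p_\psi\in A^{**}$ of $\psi\in P(A)$ acts in an irreducible representation as the projection onto the span of the unit vectors whose state is $\psi$. This span has dimension at most one.
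\end{enumerate}
We also need the identity of Choi and Effros \cite[proof of Theorem 3.1]{CE}. If $\Phi$ is an idempotent unital completely positive map on $B(\cK)$, then
\begin{equation}\label{ce}
\Phi(\Phi(x)y)=\Phi(\Phi(x)\Phi(y))=\Phi(x\Phi(y)),\qquad x,y\in B(\cK).
\end{equation}
\end{pgr}

\section{Semicrossed products and the universal inverse semigroup}\label{s:def}

\begin{dfn}
A \emph{system} $(A,S,\beta)$ is a family of non-degenerate *-homomorphisms $\beta_s\colon A\to M(A)$ with $\beta_1=\mathrm{id}$ and $\beta_{st}=\beta_t\beta_s$. For a non-degenerate representation $\pi$ put $\pi^s=\pi\circ\beta_s$, so that $(\pi^t)^s=\pi^{st}$. The system is \emph{pure} if $\pi^s$ is irreducible whenever $\pi$ is.
\end{dfn}

A pure system defines a left action of $S$ on $\Prim A$ by continuous maps,
$$sJ=\{a\colon \beta_s(a)A\subset J\},\qquad s\ker\pi=\ker\pi^s.$$
A system is pure if $A$ is commutative, or if $\beta_s(A)\supset A$ for all $s$. The latter covers automorphisms and surjective endomorphisms.

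\begin{pgr}
The universal inverse semigroup $S^*$ is the inverse monoid generated by elements $v_s$ with $v_sv_t=v_{st}$ and $v_s^*v_s=1$. By \cite[Section 7]{Au}, its unital actions on $A$ correspond to the actions $\alpha$ of $S$ by injective endomorphisms whose images are ideals. The element $v_s^*$ acts by $\alpha_s^{-1}\colon\alpha_s(A)\to A$. This map extends to $\beta_s\colon A\to M(A)$ by
$$\beta_s(a)b=\alpha_s^{-1}(a\alpha_s(b)).$$
From $\alpha_{st}=\alpha_s\alpha_t$ we get $\beta_{st}=\beta_t\beta_s$. Also $\beta_s\alpha_s=\mathrm{id}$, so $\beta_s(A)\supset A$. Thus every unital action of $S^*$ gives a pure system.
\end{pgr}

\begin{pgr}\label{algebra}
Let $\cA_0$ be the algebra of finite sums $f=\sum_s v_sa_s$ with $a_s\in A$ and product
$$(v_sa)(v_tb)=v_{st}\beta_t(a)b.$$
It acts on the Hilbert module $\ell^2(S)\otimes A$ by $\lambda(v_sa)(\delta_t\otimes b)=\delta_{st}\otimes\beta_t(a)b$. The closure of $\lambda(\cA_0)$ is the \emph{reduced semicrossed product} $A\times_\beta S$. For $S=\mathbb{Z}_+$ and an endomorphism of $A$ this is the algebra of \cite{Peters}. A representation $\pi$ of $A$ on $H$ induces the representation
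$$\lambda_\pi(v_sa)(\delta_t\otimes\xi)=\delta_{st}\otimes\pi^t(a)\xi$$
on $\ell^2(S)\otimes H$, which is isometric on $A\times_\beta S$ if $\pi$ is faithful. We write $\lambda_\phi$ for $\lambda_{\pi_\phi}$, and identify $A$ with $v_1A$.

More generally, by a \emph{semicrossed product} $\cA$ we mean the completion of $\cA_0$ in any algebra norm such that $\|v_sa\|\leq\|a\|$ and $\|\lambda(f)\|\leq\|f\|$. This includes the universal norms for isometric and for contractive covariant representations. The Fourier coefficients $E_s(f)=a_s$ extend to contractions $E_s\colon\cA\to A$. We have
$$\lambda(f)(\delta_t\otimes b)=\sum_s\delta_{st}\otimes\beta_t(E_s(f))b,$$
so the coefficients separate the elements of $A\times_\beta S$.
\end{pgr}

\emph{Up to the end of Section \ref{s:cor} the system is pure and $\cA$ is any semicrossed product.}

\begin{pgr}
Let $\Sigma$ be the set of symbols $v_su$, where $s\in S$ and $u$ is a unitary in $M(A)$, with the product of \ref{algebra}. It is a left cancellative monoid with the homomorphism $d(v_su)=s$ onto $S$. The formula for $\lambda_\pi$ represents $\Sigma$ by isometries. A product of these isometries and their adjoints maps the spaces $\delta_t\otimes H$ unitarily onto one another along a partial bijection of $S$. So we have a unital *-representation of $\Sigma^*$, as in \cite[Section 4]{Au}.

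The monoid $\Sigma$ acts on $P(A)$ by
$$(v_su\cdot\phi)(a)=\phi(u^*\beta_s(a)u),$$
and $\kappa(g\phi)=d(g)\kappa(\phi)$. These maps are continuous. Indeed, for $m\in M(A)$ and a positive contraction $e\in A$ we have $|\phi(m)-\phi(me)|\leq\|m\|(1-\phi(e))^{1/2}$, so $\phi\mapsto\phi(m)$ is continuous on states.
\end{pgr}

\begin{pgr}
Let $\pi$ be irreducible. A unit vector $\delta_t\otimes\eta$ is called \emph{elementary} of \emph{degree} $t$. Its \emph{state} is the pure state $\langle\pi^t(\cdot)\eta,\eta\rangle$. If $\zeta$ is elementary with degree $t$ and state $\phi$, then $\lambda_\pi(g)\zeta$ is elementary with degree $d(g)t$ and state $g\phi$, for every $g\in\Sigma$.

For $\psi\in P(A)$ let $Q_\psi\in\lambda_\pi(A)''$ be the image of $p_\psi$. By \ref{facts}(5), its range has an orthonormal basis of elementary vectors with state $\psi$, at most one in each degree. Put $\zeta_\phi=\delta_1\otimes\xi_\phi$ and
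$$\|f\|_{\phi,\psi}=\|Q_\psi\lambda_\phi(f)\zeta_\phi\|,\qquad f\in\cA.$$
This is a seminorm, $\|f\|_{\phi,\psi}\leq\|f\|$, and $\|f\|_{\phi,\psi}^2=\sum_s\|v_sE_s(f)\|_{\phi,\psi}^2$.
\end{pgr}

\begin{lma}\label{local}
Let $\phi,\psi\in P(A)$ and let $\pi$ be irreducible.
\begin{enumerate}
\item If $\zeta$ is an elementary vector with state $\phi$, then $\|Q_\psi\lambda_\pi(f)\zeta\|=\|f\|_{\phi,\psi}$ for all $f\in\cA$.
\item If $\ell=\|v_sa\|_{\phi,\psi}$, then $\|Q_\psi\lambda_\pi(v_sa)Q_\phi\|\leq\ell$. If $\ell\neq0$, there is $g\in\Sigma$ with $d(g)=s$, $g\phi=\psi$ and
$$Q_\psi\lambda_\pi(v_sa)Q_\phi=\ell\,\lambda_\pi(g)Q_\phi.$$
\item For each $f\in\cA$ the function $(\phi,\psi)\mapsto\|f\|_{\phi,\psi}$ is Borel.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Let $\zeta=\delta_t\otimes\eta$. Since $\pi^t$ is irreducible, there is a unitary $U$ with $U\pi_\phi(\cdot)U^*=\pi^t$ and $U\xi_\phi=\eta$. By right cancellation, $R(\delta_r\otimes\xi)=\delta_{rt}\otimes U\xi$ is an isometry. It sends $\zeta_\phi$ to $\zeta$ and intertwines $\lambda_\phi$ with $\lambda_\pi$, both on $\cA$ and on $\Sigma$. Hence it intertwines the projections $Q_\psi$ as well.

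(2) If $\ell=0$, use (1). Otherwise $Q_\psi\lambda_\phi(v_sa)\zeta_\phi=\ell\,\delta_s\otimes\eta$, where $\delta_s\otimes\eta$ is elementary with state $\psi$. By \ref{facts}(3) we have $\eta=\pi_\phi(u)\xi_\phi$ for a unitary $u$. Put $g=v_su$. The required equality holds on $\zeta_\phi$, and the isometries $R$ carry it to every elementary vector with state $\phi$.

(3) It suffices to treat $f=v_sa$. The functional $\rho=\phi(a^*\beta_s(\cdot)a)$ is the vector functional of $\pi_\phi(a)\xi_\phi$ in the irreducible representation $\pi_\phi^s$. We claim that
$$4\|v_sa\|_{\phi,\psi}^2=(\phi(a^*a)+1)^2-\|\rho-\psi\|^2.$$
If $\pi_\phi^s$ and $\pi_\psi$ are inequivalent, both sides vanish. If they are equivalent, this is the formula for the trace norm of a difference of two positive operators of rank at most one. Finally, $\|\rho-\psi\|$ is lower semicontinuous in $(\phi,\psi)$.
\end{proof}

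\section{Recurrence and stationary paths}\label{s:rec}

The doubling pattern in the next definition is the one used in \cite{Donsig} and \cite{DKM}. We show in Corollary \ref{zd} that for $\mathbb{Z}_+^d$ it gives the familiar notion.

\begin{dfn}
Let $s\in S$. An ideal $J\in\Prim A$ is \emph{$s$-recurrent} if there are $t_0,t_1,\ldots\in S$ such that
$$t_ks_kJ\to J,\qquad\text{where } s_0=s,\quad s_{k+1}=s_kt_ks_k.$$
We denote by $\Rec_s$ the set of these ideals and by $I_s$ their intersection, with $I_s=A$ if there are none.

A family $(R_s)_{s\in S}$ of subsets of $\Prim A$ is \emph{returning} if, whenever an open set $U$ meets $R_s$, there are $t\in S$ and $J\in U\cap R_{sts}$ with $tsJ\in U$.
\end{dfn}

\begin{lma}\label{recret}
The family $(\Rec_s)$ is returning.
\end{lma}

\begin{proof}
If $(t_k)$ shows that $J$ is $xy$-recurrent, then $(t_kx)$ shows that it is $y$-recurrent. So $\Rec_{xy}\subset\Rec_y$. Now let $J\in U\cap\Rec_s$ and choose $k$ with $t_ks_kJ\in U$. Write $s_k=xs$ and $t=t_kx$. Then $tsJ\in U$ and $s_{k+1}=x(sts)$. Since $J\in\Rec_{s_{k+1}}$, we get $J\in\Rec_{sts}$.
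\end{proof}

\begin{dfn}
A \emph{stationary path} consists of a probability space $(\Omega,\mu)$, a measure preserving map $T\colon\Omega\to\Omega$, and a measurable map $\theta\colon\Omega\to P(A)$ such that $\theta(T\omega)\in\Sigma\cdot\theta(\omega)$ for almost all $\omega$.
\end{dfn}

The next proof builds a copy of the dyadic odometer, in the manner of the Glimm--Effros construction.

\begin{prp}\label{tower}
Let $(R_s)$ be a returning family, and let $V\subset P(A)$ be an open set such that $\kappa(V)$ meets $R_s$. Then
\begin{enumerate}
\item $\kappa(V)$ contains an $s$-recurrent ideal;
\item there is a stationary path such that $\theta(\omega)\in V$ and $\theta(T\omega)=v_s\theta(\omega)$ for all $\omega$ in a set of positive measure.
\end{enumerate}
\end{prp}

\begin{proof}
Fix a complete metric on $P(A)$. We construct $w_k\in\Sigma$ and open sets $V_k$ such that $\kappa(V_k)$ meets $R_{s_k}$, where $s_k=d(w_k)$. Start with $w_0=v_s$ and an open $V_0$ with $\overline{V_0}\subset V$ such that $\kappa(V_0)$ meets $R_s$.

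Suppose $w_k$ and $V_k$ are given. The set $\kappa(V_k)$ is open, so there are $t_k\in S$ and $\phi\in V_k$ with
$$\kappa(\phi)\in R_{s_kt_ks_k},\qquad t_ks_k\kappa(\phi)\in\kappa(V_k).$$
Thus $v_{t_k}w_k\phi$ has the same kernel $\kappa$ as some state in $V_k$. By \ref{facts}(2) and (3), there is a unitary $u$ with $u\,v_{t_k}w_k\phi\in V_k$. Put
$$c_k=u\,v_{t_k},\qquad r_k=c_kw_k,\qquad w_{k+1}=w_kr_k.$$
Choose an open neighbourhood $V_{k+1}\subset V_k$ of $\phi$ such that $r_kV_{k+1}\subset V_k$, and such that all the sets
\begin{equation}\label{nested}
r_0^{\omega_0}r_1^{\omega_1}\cdots r_k^{\omega_k}V_{k+1},\qquad\omega_i\in\{0,1\},
\end{equation}
have diameter less than $2^{-k}$. This completes the induction.

For $\omega\in C=\{0,1\}^{\mathbb{Z}_+}$ the sets (\ref{nested}) decrease with $k$. Their closures meet in a single point $\theta_0(\omega)\in V$, and $\theta_0$ is continuous. If $e_k\in C$ has its only $1$ in position $k$, then $r_k\theta_0(0)=\theta_0(e_k)\to\theta_0(0)$. Since $d(r_k)=t_ks_k$, the ideal $\kappa(\theta_0(0))$ is $s$-recurrent. This proves (1).

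Let $T_0$ be the odometer on $C$, which sends $1^j0\omega'$ to $0^j1\omega'$ and preserves the coin tossing measure. We have $w_0r_0\cdots r_{j-1}=w_j$, and therefore $c_jv_sr_0\cdots r_{j-1}=r_j$. By continuity of $c_jv_s$ this gives
$$\theta_0(T_0\omega)=c_jv_s\theta_0(\omega)\quad\text{for }\omega=1^j0\omega'.$$
Now take $\Omega=C\times\{0,1\}$ with the product measure, and put
$$T(\omega,0)=(\omega,1),\quad T(\omega,1)=(T_0\omega,0),\quad\theta(\omega,0)=\theta_0(\omega),\quad\theta(\omega,1)=v_s\theta_0(\omega).$$
This is a stationary path, and (2) holds on $C\times\{0\}$.
\end{proof}

\section{A quadratic inequality}\label{s:ineq}

We first average over the conjugations $x\mapsto W^*xW$ by a monoid of isometries. The use of a minimal completely positive projection comes from M.~Hamana's construction of injective envelopes \cite{Hamana}. The convex form of Ellis' lemma by which we obtain it can be found in \cite{Mar}.

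\begin{lma}\label{isom}
Let $\mathcal{W}$ be a monoid of isometries on a Hilbert space $\cK$, let $F$ be a linear combination of its elements, and let $\zeta$ be a unit vector. Then
$$\sup_{W,W'\in\mathcal{W}}\|FWFW'\zeta\|\geq\inf_{W\in\mathcal{W}}\|FW\zeta\|^2.$$
\end{lma}

\begin{proof}
Let $\mathcal{M}$ be the closed convex hull of the maps $x\mapsto W^*xW$ on $B(\cK)$, in the point-ultraweak topology. It is a compact convex set of unital completely positive maps. The map $\Psi\mapsto\Psi\Theta$ is continuous for every $\Theta$, and $\Theta\mapsto\Psi\Theta$ is continuous for normal $\Psi$. Hence $\mathcal{M}$ is closed under composition.

Take a minimal non-empty closed convex set $\mathcal{L}\subset\mathcal{M}$ with $\mathcal{M}\mathcal{L}\subset\mathcal{L}$. For $\Theta\in\mathcal{L}$ the set $\{\Psi\in\mathcal{L}\colon\Psi\Theta=\Psi\}$ is non-empty by the Markov--Kakutani theorem. It is closed, convex and stable under left multiplication by $\mathcal{M}$, so it equals $\mathcal{L}$. Fixing $\Phi\in\mathcal{L}$, we obtain
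$$\Phi\Psi\Phi=\Phi\quad\text{for all }\Psi\in\mathcal{M}.$$
In particular, $\Phi$ is idempotent.

Put $Z=\Phi(F^*F)$ and let $W\in\mathcal{W}$. Then $\Phi(W^*ZW)=Z=\Phi(Z)$. The Schwarz inequality gives $Z^2\leq\Phi(Z^2)$, whence
$$\Phi(W^*Z^2W)\leq\Phi(W^*\Phi(Z^2)W)=\Phi(Z^2).$$
By (\ref{ce}) we have $\Phi(W^*ZWZ)=\Phi(ZW^*ZW)=\Phi(Z^2)$. So $D=ZW-WZ$ satisfies
$$0\leq\Phi(D^*D)=\Phi(W^*Z^2W)-\Phi(Z^2)\leq0.$$
By the Cauchy--Schwarz inequality, $\Phi(xD)=0$ for all $x$. Taking linear combinations and using (\ref{ce}) again, we get
\begin{equation}\label{central}
\Phi(F^*ZF)=\Phi(F^*FZ)=\Phi(Z^2)\geq Z^2.
\end{equation}

For a positive operator $x$ and a vector $\eta$, the number $\langle\Phi(x)\eta,\eta\rangle$ lies between the infimum and the supremum of $\langle xW\eta,W\eta\rangle$ over $\mathcal{W}$. Therefore
\begin{align*}
\sup_{W,W'}\|FWFW'\zeta\|^2&\geq\sup_{W'}\langle ZFW'\zeta,FW'\zeta\rangle\geq\langle\Phi(F^*ZF)\zeta,\zeta\rangle\\
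&\geq\langle Z\zeta,\zeta\rangle^2\geq\inf_W\|FW\zeta\|^4,
\end{align*}
where the third inequality follows from (\ref{central}).
\end{proof}

For a stationary path define
$$N(f)=\operatorname*{ess\,sup}_{\omega\in\Omega}\ \sup_{n\geq0}\ \|f\|_{\theta(\omega),\theta(T^n\omega)},\qquad f\in\cA.$$
This is a seminorm with $N(f)\leq\|f\|$. The functions involved are measurable by Lemma \ref{local}(3).

\begin{prp}\label{quad}
For every stationary path and every $f\in\cA$,
$$\sup\{N(fbf)\colon b\in\cA,\ \|b\|\leq1\}\geq N(f)^2.$$
\end{prp}

\begin{proof}
Both sides are continuous in $f$, so let $f=\sum_{x\in X}v_xa_x$ with $X$ finite. Put $M=\sum\|a_x\|$, and let $0<\rho<N(f)$ and $\varepsilon>0$. Let $\mathcal{D}$ be the countable set of all $v_sc$, where $s\in S$ and $c$ runs through a countable dense subset of the unit ball of $A$.

\emph{Step 1: a sequence of returns.} There is $m\geq0$ such that the vector $\ell(\omega)\in\mathbb{R}_+^X$ with coordinates
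$$\ell_x(\omega)=\|v_xa_x\|_{\theta(\omega),\theta(T^m\omega)}$$
satisfies $\|\ell(\omega)\|_2>\rho$ on a set $B$ of positive measure. After shrinking $B$ we may assume that the vectors $\ell(\omega)$, $\omega\in B$, have the same support $Y$ and are at $\ell^1$-distance less than $\varepsilon$ from one of them, which we call $\ell$.

By the Poincar\'e recurrence theorem, for almost every $\omega\in B$ there are times $n_0=0$ and $n_{k+1}>n_k+m$ with $T^{n_k}\omega\in B$. We may also assume that $\theta(T^{n+1}\omega)\in\Sigma\cdot\theta(T^n\omega)$ for all $n$. Fix such an $\omega$ and put
$$\phi_k=\theta(T^{n_k}\omega),\qquad\psi_k=\theta(T^{n_k+m}\omega).$$
Choose $h_k\in\Sigma$ with $h_k\psi_k=\phi_{k+1}$.

\emph{Step 2: a monoid of isometries.} We work in the representation $\Lambda=\lambda_{\phi_0}$. Let $\cK_k$ be the range of $Q_{\phi_k}$. By Lemma \ref{local}(2), for $y\in Y$ there are $g_{y,k}\in\Sigma$ with $d(g_{y,k})=y$ and $g_{y,k}\phi_k=\psi_k$ such that
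$$Q_{\psi_k}\Lambda(f)|_{\cK_k}=\sum_{y\in Y}\ell_y(T^{n_k}\omega)\,\Lambda(g_{y,k})|_{\cK_k}.$$
This operator differs by less than $\varepsilon$ in norm from
$$G_k=\sum_{y\in Y}\ell_y\,\Lambda(g_{y,k})|_{\cK_k}.$$
Both operators have norm at most $M$ and take values in the range of $Q_{\psi_k}$.

Let $\cK=\bigoplus_k\cK_k$ be the external direct sum. For $y\in Y$ let $W_y$ be the isometry of $\cK$ which maps $\cK_k$ into $\cK_{k+1}$ by $\Lambda(h_kg_{y,k})$. Let $\mathcal{W}$ be the monoid generated by the $W_y$, and put $F=\sum_y\ell_yW_y$. On $\cK_k$ we have $F=\Lambda(h_k)G_k$.

If $W\in\mathcal{W}$ is a word of length $k$, then $W\zeta_{\phi_0}$ is an elementary vector in $\cK_k$, say of degree $t$. The vectors $W_yW\zeta_{\phi_0}$ have degrees $d(h_k)yt$. These are distinct because $S$ is cancellative. Hence $\|FW\zeta_{\phi_0}\|=\|\ell\|_2>\rho$. By Lemma \ref{isom} there are words $W,W'$ with
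$$\|FWFW'\zeta_{\phi_0}\|>\rho^2.$$

\emph{Step 3: back to the algebra.} Let $k$ be the length of $W'$, and let $j$ be $k+1$ plus the length of $W$. The vector $\zeta=W'\zeta_{\phi_0}$ is elementary with state $\phi_k$. On the range of $Q_{\psi_k}$ the operator $W\Lambda(h_k)$ coincides with $\Lambda(g)$ for some $g\in\Sigma$ with $g\psi_k=\phi_j$. So the last inequality reads $\|G_j\Lambda(g)G_k\zeta\|>\rho^2$, and it implies
$$\|Q_{\psi_j}\Lambda(f)\Lambda(g)Q_{\psi_k}\Lambda(f)\zeta\|>\rho^2-2M\varepsilon.$$
By Kaplansky's density theorem, the inequality persists when $Q_{\psi_k}$ is replaced by $\Lambda(c)$ for a suitable contraction $c\in A$. Approximating $gc$ by an element $b\in\mathcal{D}$ and using Lemma \ref{local}(1), we obtain
$$\|fbf\|_{\phi_k,\psi_j}>\rho^2-2M\varepsilon.$$
Thus $T^{n_k}\omega$ belongs to the measurable set
$$B_b=\Big\{\omega'\colon\sup_n\|fbf\|_{\theta(\omega'),\theta(T^n\omega')}>\rho^2-2M\varepsilon\Big\}.$$

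We have shown that the countably many sets $T^{-n}B_b$, with $n\geq0$ and $b\in\mathcal{D}$, cover almost all of $B$. So some $B_b$ has positive measure, and then $N(fbf)\geq\rho^2-2M\varepsilon$. Let $\varepsilon\to0$ and $\rho\to N(f)$.
\end{proof}

The next lemma replaces the estimate of a spectral radius by a blow-up argument for the resolvent, in the spirit of Brody's reparametrization lemma \cite{Brody}.

\begin{lma}\label{blowup}
Let $N$ be a continuous seminorm on a complex Banach algebra $\mathcal{B}$ such that $\sup_{\|b\|\leq1}N(fbf)\geq N(f)^2$ for all $f\in\mathcal{B}$. Then $N$ vanishes on $\Rad\mathcal{B}$.
\end{lma}

\begin{proof}
Suppose that $f\in\Rad\mathcal{B}$ and $N(f)>0$. The map $R(b)=(1-fb)^{-1}f$ is defined and continuous on all of $\mathcal{B}$. For $b,c\in\mathcal{B}$ the function $z\mapsto R(b+zc)$ is entire, and its derivative at $0$ is $R(b)cR(b)$.

Let $\nu=N(R(b))>0$. Choose $c$ with $\|c\|\leq1$ and $N(R(b)cR(b))\geq\nu^2/2$. Cauchy's estimate on the circle $|z|=4/\nu$ gives a point $z$ of this circle with $N(R(b+zc))\geq2\nu$. Starting from $b_0=0$, we obtain a sequence with
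$$N(R(b_k))\geq2^kN(f),\qquad\|b_{k+1}-b_k\|\leq4\cdot2^{-k}/N(f).$$
It converges to some $b$, and this contradicts the continuity of $N\circ R$ at $b$.
\end{proof}

\section{The radical of a semicrossed product}\label{s:rad}

\begin{lma}\label{hull}
The set $K_s=\{a\in A\colon v_sa\in\Rad\cA\}$ is a closed two-sided ideal of $A$, and the sets $R_s=\{J\in\Prim A\colon K_s\subset J\}$ form a returning family.
\end{lma}

\begin{proof}
Clearly $K_s$ is a closed right ideal and $\beta_s(A)K_s\subset K_s$. Let $\phi$ be a pure state vanishing on all $kk^*$ with $k\in K_s$. The closed span of $\pi_\phi(K_s)H_\phi$ is orthogonal to $\xi_\phi$ and invariant under the irreducible representation $\pi_\phi^s$, so it is zero. By \ref{facts}(4), $K_s$ is the intersection of the primitive ideals containing it. In particular it is two-sided.

Let $U=\{J\colon I\not\subset J\}$ be an open set meeting $R_s$, where $I$ is a closed ideal. Take $a\in I\setminus K_s$. Then $(v_sa)\cA(v_sa)\not\subset\Rad\cA$. Since the radical is closed, there are $t\in S$ and $c\in A$ such that it does not contain
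\begin{equation}\label{sandwich}
(v_sa)(v_tc)(v_sa)=v_{sts}\,\beta_{ts}(a)\beta_s(c)a.
\end{equation}
So there is an irreducible $\pi$ which vanishes on $K_{sts}$ but not on $\beta_{ts}(a)\beta_s(c)a$. Then $\pi(a)\neq0$ and $\pi^{ts}(a)\neq0$. Hence $J=\ker\pi$ lies in $U\cap R_{sts}$, and $tsJ\in U$.
\end{proof}

\begin{thm}\label{main}
Let $(A,S,\beta)$ be a pure system, with $A$ separable and $S$ a countable cancellative monoid, and let $\cA$ be any of its semicrossed products. Then
$$\overline{\operatorname{span}}\{v_sa\colon s\in S,\ a\in I_s\}\ \subset\ \Rad\cA\ \subset\ \{f\in\cA\colon E_s(f)\in I_s\text{ for all }s\in S\}.$$
\end{thm}

\begin{proof}
For $a\in A$ put $V_a=\{\phi\in P(A)\colon\phi(aa^*)>0\}$. This set is open, and $\kappa(V_a)=\{J\colon a\notin J\}$.

Suppose $v_sa\notin\Rad\cA$. Then $\kappa(V_a)$ meets the set $R_s$ of Lemma \ref{hull}. By Proposition \ref{tower}(1) it contains an $s$-recurrent ideal, so $a\notin I_s$. This proves the first inclusion.

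Now let $f\in\Rad\cA$, and suppose that $a=E_s(f)\notin I_s$. Then $\kappa(V_a)$ meets $\Rec_s$. By Lemma \ref{recret} and Proposition \ref{tower}(2), there is a stationary path such that $\theta(\omega)\in V_a$ and $\theta(T\omega)=v_s\theta(\omega)$ on a set of positive measure. The element $f'=fa^*$ lies in the radical, and $E_s(f')=aa^*$. For $\phi\in V_a$ the vector $\delta_s\otimes\xi_\phi$ is elementary with state $v_s\phi$, so
$$\|f'\|_{\phi,v_s\phi}\geq|\langle\lambda_\phi(f')\zeta_\phi,\delta_s\otimes\xi_\phi\rangle|=\phi(aa^*)>0.$$
Hence $N(f')>0$. This contradicts Proposition \ref{quad} and Lemma \ref{blowup}.
\end{proof}

\section{Semisimplicity, amenable groups, the case of $\mathbb{Z}_+^d$}\label{s:cor}

\begin{cor}\label{semisimple}
For a pure system the following conditions are equivalent:
\begin{enumerate}
\item $A\times_\beta S$ is semisimple;
\item $A\times_\beta S$ is semiprime;
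\item for every $s\in S$ and every non-empty open $U\subset\Prim A$ there is $t\in S$ with $tsU\cap U\neq\emptyset$;
\item $\Rec_s$ is dense in $\Prim A$ for every $s\in S$.
\end{enumerate}
\end{cor}

\begin{proof}
A semisimple algebra is semiprime. Suppose (3) fails for $s$ and $U$, and take $a\neq0$ in the ideal corresponding to $U$. For every irreducible $\pi$ and every $t$, one of $\pi(a)$ and $\pi^{ts}(a)$ is zero. So all the products (\ref{sandwich}) vanish, and (2) fails.

Condition (3) says that the constant family $R_s=\Prim A$ is returning. By Proposition \ref{tower}(1) it implies (4). If (4) holds, then all $I_s$ are zero. Since Fourier coefficients separate the elements of $A\times_\beta S$, Theorem \ref{main} gives (1).
\end{proof}

\begin{cor}\label{exact}
The equality
$$\Rad\cA=\{f\in\cA\colon E_s(f)\in I_s\text{ for all }s\in S\}$$
holds for a pure system in each of the following cases:
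\begin{enumerate}
\item $S$ embeds in an amenable group $G$, and $\cA=A\times_\beta S$;
\item $S$ is abelian, and the norm of $\cA$ is \emph{gauge invariant}, that is, invariant under $v_sa\mapsto\gamma(s)v_sa$ for all characters $\gamma$ of the group of fractions of $S$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{main} it suffices to show that each $f$ lies in the closed span of the elements $v_sE_s(f)$. In case (2) this is Fej\'er's theorem for the action of the compact dual group.

In case (1) let $L$ be the left regular representation of $G$, and let $\eta\in\ell^2(G)$ be a finitely supported unit vector. Take a faithful $\pi$ and define an isometry by $W(\delta_t\otimes\xi)=\delta_t\otimes\xi\otimes L_t^{-1}\eta$. Then
$$W^*(\lambda_\pi(v_sa)\otimes1)W=\langle L_s\eta,\eta\rangle\,\lambda_\pi(v_sa).$$
So the map $f\mapsto\sum_s\langle L_s\eta,\eta\rangle v_sE_s(f)$, in which the sum is finite, is contractive. For a net of almost invariant vectors $\eta$ these maps tend to the identity on $\cA_0$, and hence on $\cA$.
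\end{proof}

For commutative $A$ the next statement is the theorem of \cite{DKM}.

\begin{cor}\label{zd}
Let $(A,\mathbb{Z}_+^d,\beta)$ be a pure system and let $\cA$ be a semicrossed product with a gauge invariant norm. Then $f\in\Rad\cA$ if and only if, for each $s\in\mathbb{Z}_+^d$, the coefficient $E_s(f)$ belongs to every $J\in\Prim A$ which lies in the closure of $\{nJ\colon n\geq s\}$.
\end{cor}

\begin{proof}
An $s$-recurrent ideal clearly lies in this closure. Conversely, let $J$ lie in it. Since $\Prim A$ is second countable, there are $n_i\geq s$ with $n_iJ\to J$. We may assume that all $n_i$ have the same support $\Delta\subset\{1,\ldots,d\}$.

If $U$ is a neighbourhood of $J$ and $nJ\in U$, with $U$ open, then $\{J'\colon nJ'\in U\}$ is again an open neighbourhood of $J$. By induction, for every $m$ there is a sum $r$ of $m$ terms of the sequence with $rJ\in U$. This $r$ has support $\Delta$, and its non-zero coordinates are at least $m$.

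Let $(U_k)$ be a decreasing base at $J$ and put $s_0=s$. Choose successively $r_k\geq s_k$ with support $\Delta$ and $r_kJ\in U_k$, and put $t_k=r_k-s_k$ and $s_{k+1}=s_k+r_k$. This shows that $J$ is $s$-recurrent. Now apply Corollary \ref{exact}.
\end{proof}

For $d=1$ call $J$ \emph{recurrent} if it lies in the closure of $\{nJ\colon n\geq1\}$. The proof above shows that for each $s\geq1$ this is the same as $s$-recurrence. Every ideal is $0$-recurrent.

\begin{cor}\label{auto}
Let $\beta$ be an automorphism of a separable C*-algebra $A$. An element $f$ of $A\times_\beta\mathbb{Z}_+$ is in the radical if and only if $E_0(f)=0$ and, for $n\geq1$, the coefficient $E_n(f)$ belongs to every recurrent primitive ideal. The algebra is semisimple if and only if there is no non-zero closed ideal $I$ with $I\beta^n(I)=0$ for all $n\geq1$.
\end{cor}

\begin{proof}
The first statement is Corollary \ref{zd}. The condition in the second is Corollary \ref{semisimple}(3) for $s=1$. It implies the same condition for larger $s$, by applying it repeatedly to the open sets $\{J\in U\colon nJ\in U\}$.
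\end{proof}

\section{An endomorphism which is not pure}\label{s:ex}

For a general endomorphism one may still ask whether semisimplicity is equivalent to semiprimeness, which is the algebraic form of the absence of wandering ideals. The answer is negative.

\begin{thm}\label{example}
There is a unital endomorphism $\beta$ of a separable unital C*-algebra $A$ such that $A\times_\beta\mathbb{Z}_+$ is semiprime but not semisimple.
\end{thm}

\begin{proof}
\emph{The construction.} Consider sequences $g=(g_n)_{n\geq0}$ of functions $g_n\colon[0,1)^n\to\{0,1\}$. We require that $g_n=0$ for all large $n$, and that each $g_n$ is constant on the dyadic boxes of some fixed size. Points of $[0,1)^n$ are written as words. Define the \emph{height} $h(w)$ of a word $w$ of length $n$ by $h(w)=0$ for large $n$ and
$$h(w)=g_n(w)+\max_{t\in[0,1)}h(wt).$$
Let $\mathcal{G}$ be the countable set of those $g$ for which
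\begin{equation}\label{thin}
g_n(w)=1\quad\Longrightarrow\quad\big|\{t\colon h(wt)\geq k\}\big|<1/k\quad\text{for all }k\geq1,
\end{equation}
where $|\cdot|$ is Lebesgue measure. If $g\in\mathcal{G}$ and $t\in[0,1)$, then the sequence $g^t_n(w)=g_{n+1}(tw)$ also lies in $\mathcal{G}$.

Let $H=L^2([0,1)^{\mathbb{Z}_+})$, with variables $t_0,t_1,\ldots$, and let $p_n$ be the projection which integrates out $t_n$. We regard $g_n$ as the operator of multiplication by $g_n(t_0\ldots t_{n-1})$. It commutes with $p_n$. Let $A$ be the unital C*-algebra generated by the projections
$$a_n=\bigoplus_{g\in\mathcal{G}}g_np_n,\qquad n\geq0,$$
and let $\pi_g$ be its representation on the summand $g$. For a polynomial $q$, the operator $\pi_g(q(a_1,a_2,\ldots))$ decomposes over the variable $t_0$, with fibres $\pi_{g^{t_0}}(q(a_0,a_1,\ldots))$. So $\beta(a_n)=a_{n+1}$ defines a unital endomorphism of $A$. We write $v$ for the generator of $\mathbb{Z}_+$ in $\cA=A\times_\beta\mathbb{Z}_+$.

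\emph{The radical is not zero.} Put $x=va_0$. It is non-zero, because $(1,0,0,\ldots)\in\mathcal{G}$. Fix $g\in\mathcal{G}$ and write $\Lambda=\lambda_{\pi_g}$. Let $P_k$ be the projection which acts on $\delta_n\otimes H$ by the indicator function of $\{h(t_0\ldots t_{n-1})\geq k\}$. Thus $P_0=1$.

The algebra $\pi_g(\beta^n(A))$ commutes with the functions of $t_0,\ldots,t_{n-1}$, and $h(wt)\leq h(w)$. Therefore $P_k\Lambda(b)=P_k\Lambda(b)P_k$ for all $b\in\cA$. The operator $\Lambda(x)$ maps $\delta_n\otimes\xi$ to $\delta_{n+1}\otimes g_np_n\xi$. If $g_n(w)=1$, then $h(w)\geq h(wt)+1$. Together with (\ref{thin}) this gives
$$P_k\Lambda(x)=P_k\Lambda(x)P_{k+1}\quad(k\geq0),\qquad\|P_k\Lambda(x)\|\leq k^{-1/2}\quad(k\geq1).$$
Inserting these projections into $\Lambda((xb)^m)$ from left to right, and taking the supremum over $g$, we get
$$\|(xb)^m\|\leq\|b\|^m/\sqrt{(m-1)!}\,.$$
Hence $x\in\Rad\cA$.

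\emph{The algebra is semiprime.} We claim that for every non-zero $y\in A$ we have $\beta^m(y)y\neq0$ for all large $m$. Choose $g$ with $\pi_g(y)\neq0$, and $L\geq1$ with $g_n=0$ for $n\geq L$. Then $\pi_g(y)$ acts only in the variables $t_0,\ldots,t_{L-1}$. For a dyadic box $D=D_0\times\cdots\times D_{L-1}$ of side $\delta$ and for $m\geq L$, define $g'$ by $g'_n=g_n$ for $n<m$ and
$$g'_{m+i}(t_0\ldots t_{m+i-1})=1_D(t_0\ldots t_{L-1})\,g_i(t_m\ldots t_{m+i-1}),\qquad i\geq0.$$

We check that $g'\in\mathcal{G}$ if $\delta$ is small, independently of $D$ and $m$. For $n\geq m$ condition (\ref{thin}) is inherited from $g$, and for $L\leq n<m$ it is empty. For a word $w$ of length $n<L$, the height of $wt$ changes only if $t\in D_n$, and all new heights are at most $2L$. So the measure in (\ref{thin}) grows by at most $\delta$ when $k\leq2L$, and is zero when $k>2L$. Only finitely many strict inequalities are involved, so they persist for small $\delta$.

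Fix such a $\delta$, and a box $D$ with $1_D\pi_g(y)\neq0$. On the range of $1_D$ the operator $\pi_{g'}(\beta^m(y))$ is a copy of $\pi_g(y)$ acting in the variables $t_m,t_{m+1},\ldots$, while $1_D\pi_g(y)$ acts in the first $L$ variables. Hence
$$\|\beta^m(y)y\|\geq\|\pi_g(y)\|\,\|1_D\pi_g(y)\|-\|y\|\,\|\pi_{g'}(y)-\pi_g(y)\|.$$
The last term tends to zero as $m\to\infty$, since $\pi_{g'}$ and $\pi_g$ agree on $a_0,\ldots,a_{m-1}$. This proves the claim.

Finally, let $f\in\cA$ be non-zero and let $y=E_n(f)$ be its first non-zero coefficient. For large $m$ we have $E_{m+n}(fv^{m-n}f)=\beta^m(y)y\neq0$. So $f\cA f\neq0$.
\end{proof}

\section{Conclusion}

For a pure system, the monomials in the radical of a semicrossed product and the Fourier coefficients of its elements are determined by the action of $S$ on the primitive ideal space. The inner structure of the simple subquotients of $A$ plays no role, and neither does the embeddability of $S$ in a group. This gives the radical exactly for automorphisms and for $\mathbb{Z}_+^d$, and decides semisimplicity of the reduced algebra for every countable cancellative monoid. The systems which come from actions of the universal inverse semigroup are all of this kind.

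Two questions are not answered here. We have proved that the two bounds in Theorem \ref{main} coincide only under the assumptions of Corollary \ref{exact}. For endomorphisms which are not pure we have no description of the radical, and Theorem \ref{example} shows that the criterion of Corollary \ref{semisimple} does not extend to them.

\end{document}
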